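\documentclass[twocolumn]{autart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eop}{\hfill\rule{4pt}{8pt}}

\begin{document}

\begin{frontmatter}

\title{The Exact Gain Region of Distributed Observers for
Leader-Following Networks of a Given Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies which gains make the observer-based rule of Hong,
Chen and Bushnell track an active leader under switching topologies,
given the number $n$ of followers and an interval $[\alpha,\beta]$
containing the graph eigenvalues. A cubic inequality is shown to be
necessary and sufficient precisely when $n\ge n_*$, where $n_*$ is the
least positive even integer with
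$\cos(\pi/n_*)\ge(\beta-\alpha)/(\beta+\alpha)$. For these $n$, and
with $\kappa=\beta/\alpha$, the least damping gain is exactly
$\sqrt\kappa$, in place of $2\kappa+4$. The worst-case convergence rate
is also found exactly, and its best value is asymptotic to
$1/\sqrt{2\kappa}$. A gain of order $\sqrt\kappa$ remains necessary for
every smaller $n$. A noise estimate and examples complete the paper.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Agents that follow a moving leader often sense only relative
positions, and so have to estimate the leader's velocity. For
second-order agents, Hong, Chen and Bushnell (2008, 2018) gave a
neighbor-based controller and a first-order observer with two gains $k$
and $l$. Suppose the switching graphs are connected, with eigenvalues
in $[\alpha,\beta]$. By means of a common Lyapunov function (CLF), they
proved tracking when
\begin{equation}\label{old}
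l\ge 2/\alpha,\qquad k\ge 4+\beta l .
\end{equation}
Later work gave sufficient conditions for directed graphs (Guo, L\"u,
Chen, \& Yu, 2011), for general reduced-order observers (Zhang, Gao, \&
Tong, 2013), and for unstable linear agents on jointly connected graphs
(Chen, Liu, \& Huang, 2026).

Less is known about necessity. Exact tests exist when the coupling
commutes with the system matrix (Koo, Lee, \& Shim, 2026), or when the
Laplacians share an eigenbasis (Jeter, Boateng, Porfiri, \& Belykh,
2026). Neither property holds here. The circle criterion (Zames, 1966)
gives a sufficient test. Tests of this type are known to be tight
against rich classes of perturbations (Shamma, 1991; Hinrichsen \&
Pritchard, 1992; Van Scoy \& Lessard, 2019). The closest work on
networks is that of Sundararajan, Van Scoy and Lessard (2020). They
gave numerical evidence that their quadratic bounds for optimization
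algorithms are tight, using Laplacians without sign constraints. These
results do not say what a fixed number of agents, joined by undirected
links of nonnegative weight, can do.

The aim of this work is to answer that question. We show that the
circle criterion describes the successful gains exactly, boundary
included, if and only if $n$ reaches an explicit threshold
$n_*\approx\frac\pi2\sqrt{\beta/\alpha}$. This yields the least gain
and the worst-case rate. Each improves on (\ref{old}) by a square root.
The main step is to construct a rotating family of weighted paths on
$n_*$ followers and to prove that no smaller network can imitate it.
For $n<n_*$ we bound the least gain but do not find the whole region.

\section{Preliminaries}

The leader and the followers $i=1,\dots,n$ obey
\begin{equation}\label{agents}
\begin{cases}\dot x_0=v_0\\ \dot v_0=u_0\end{cases}\qquad
\begin{cases}\dot x_i=v_i+\delta_i^1\\ \dot v_i=u_i+\delta_i^2\end{cases}
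\end{equation}
with disturbances $|\delta_i^j|\le\Delta$. The followers know $u_0$ but
not $v_0$. Positions are taken to be scalar, since the coordinates
decouple.

A graph has weights $a_{ij}=a_{ji}\ge0$ between followers and weights
$b_i\ge0$ to the leader. Its matrix is $H=L+B$, where $L$ is the
Laplacian of $(a_{ij})$ and $B=\mathrm{diag}(b_i)$. This matrix is
positive definite exactly when the graph is connected, that is, when
every follower has a path to the leader. Fix $0<\alpha<\beta$ and put
$$
\kappa=\frac\beta\alpha,\qquad h=\frac{\beta+\alpha}2,\qquad
r=\frac{\beta-\alpha}2 .
$$
Let $\Hn$ be the set of graph matrices with spectrum in
$[\alpha,\beta]$. It consists of the symmetric $n\times n$ matrices
with nonpositive off-diagonal entries, nonnegative row sums and
$\|H-hI\|\le r$, so it is compact and convex. All norms are Euclidean
or induced by the Euclidean norm.

As in Hong et al. (2018), a \emph{switching signal} is a piecewise
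constant function $H(t)$ that takes finitely many values in $\Hn$ and
has some dwell time $\tau>0$. The values and $\tau$ may depend on the
signal.

Let $n_*$ be the least positive even integer with
$\cos(\pi/n_*)\ge r/h$, or equivalently
\begin{equation}\label{nstar}
\kappa\le\cot^2\frac{\pi}{2n_*}.
\end{equation}
Thus $n_*\ge4$, with equality for $\kappa\le3+2\sqrt2$. The following
lemma is the source of the threshold.

\begin{lemma}\label{lem1}
There exist a nonzero $q\in\mathbb C^n$ and matrices $H_\theta\in\Hn$
with
\begin{equation}\label{rot}
H_\theta\,q=hq-re^{2\ii\theta}\bar q\qquad\text{for all real }\theta
\end{equation}
if and only if $n\ge n_*$. In that case $H_\theta$ can be chosen
continuous and $\pi$-periodic in $\theta$, with $\re q\neq0$.
\end{lemma}

\noindent Proof:\ Write $e^{-\ii\theta}q=f+\ii g$ with $f,g$ real, and
$H_\theta=hI-rS$. Then (\ref{rot}) is equivalent to
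\begin{equation}\label{fg}
Sf=f,\qquad Sg=-g .
\end{equation}

\emph{Construction.} It is enough to treat $n=n_*$, since $q$ can be
extended by zeros and $H_\theta$ by a block $hI$. Label the followers
modulo $n$. Put $\Theta=2\pi/n$ and $q_j=e^{\ii j\Theta}$.

Take the permutation matrix of the reflection $j\mapsto m-j$. Wherever
it exchanges an antipodal pair $\{j,j+n/2\}$, replace that $2\times2$
block by $-I$, and call the result $R_m$. Since $q_{j+n/2}=-q_j$, we
have $R_mq=e^{\ii m\Theta}\bar q$. For $2\theta=m\Theta+\varphi$ with
$0\le\varphi\le\Theta$, set
$$
S=\frac{\sin(\Theta-\varphi)}{\sin\Theta}\,R_m
+\frac{\sin\varphi}{\sin\Theta}\,R_{m+1}.
$$
This matrix is symmetric, continuous and $\pi$-periodic in $\theta$,
and satisfies $Sq=e^{2\ii\theta}\bar q$. Its off-diagonal entries are
nonnegative. Its row sums are at most
$$
\frac{\cos(\varphi-\Theta/2)}{\cos(\Theta/2)}
\le\frac1{\cos(\pi/n)}\le\frac hr .
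$$
It remains to show $\|S\|\le1$. By continuity we may assume
$0<\varphi<\Theta$. Then $2(j\Theta-\theta)$ is not a multiple of
$\Theta$, hence not a multiple of $\pi$, so $f_jg_j\ne0$ for all $j$.

Suppose $i\ne j$ and $S_{ij}>0$. Then $i+j$ is $m$ or $m+1$ modulo $n$,
and $i,j$ are not antipodal. Therefore
$$
\cos((i+j)\Theta-2\theta)>\cos\Theta\ge|\cos((i-j)\Theta)| .
$$
The product formulas for cosines and sines give $f_if_j>0$ and
$g_ig_j<0$. Now, if $Sv=\lambda v$ and $v$ has no zero entry, then for
every real vector $z$,
$$
\lambda\|z\|^2-z^TSz=\sum_{i<j}S_{ij}v_iv_j
\Big(\frac{z_i}{v_i}-\frac{z_j}{v_j}\Big)^2 .
$$
Taking $v=f$ gives $S\le I$, and taking $v=g$ gives $S\ge-I$.

\emph{Minimality.} Assume (\ref{rot}). By (\ref{fg}),
$H_\theta f=\alpha f$ and $H_\theta g=\beta g$. Let $|f|$ have entries
$|f_j|$. The signs of the off-diagonal entries give
$$
|f|^T(H_\theta-\alpha I)|f|\le f^T(H_\theta-\alpha I)f=0 .
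$$
As $H_\theta\ge\alpha I$, it follows that $H_\theta|f|=\alpha|f|$. So
$|f|$ is orthogonal to $g$. With $q_j=|q_j|e^{\ii\phi_j}$, this reads
$$
\sum_j|q_j|^2\,|\cos(\phi_j-\theta)|\sin(\phi_j-\theta)=0
\quad\text{for all }\theta .
$$
At $\theta=\phi-\pi/2$, the derivative of the left side jumps by
$2W(\phi)-2W(\phi+\pi)$, where $W(\phi)$ is the sum of $|q_j|^2$ over
the entries on the ray of angle $\phi$. The jump must vanish. Hence the
rays containing nonzero entries of $q$ come in opposite pairs, and
their number $\nu\le n$ is even.

Fix an angle $\psi$ and put $z=\re(e^{-\ii\psi}q)$. By this pairing,
$z$ has a largest entry $z_j\ge0$ with $q_j\ne0$. For every $\theta$,
$$
(H_\theta z)_j=b_jz_j+\sum_ia_{ji}(z_j-z_i)\ge0 .
$$
For $2\theta=\psi+\phi_j$, equation (\ref{rot}) turns this into
$h\cos(\phi_j-\psi)\ge r$. Thus $\nu$ arcs of length $2\arccos(r/h)$
cover the circle. So $\cos(\pi/\nu)\ge r/h$, and $n\ge\nu\ge n_*$.\eop

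\begin{remark}
The covering step adapts the polygon argument of Dmitriev and Dynkin
(1946) for eigenvalues of stochastic matrices. Roots of unity were also
used by Goujaud, Taylor and Dieuleveut (2023) to make the heavy-ball
method cycle.
\end{remark}

\section{Main Results}

Let $\hat v_i$ be the estimate of $v_0$ held by follower $i$. The rule
of Hong et al. (2018) is
\begin{equation}\label{rule}
u_i=u_0-k(v_i-\hat v_i)-le_i,\qquad \dot{\hat v}_i=u_0-k_0e_i,
\end{equation}
where $e_i=\sum_ja_{ij}(x_i-x_j)+b_i(x_i-x_0)$ and $k,l,k_0>0$. Their
theorem uses $k_0=l/k^2$, which we call the \emph{two-gain rule}. The
free gain $k_0$ is suggested in their Remark~2.

We begin with $\Delta=0$. Call the gains \emph{$n$-admissible} if
$x_i-x_0\to0$ and $v_i-v_0\to0$ for all $i$, all initial states and all
switching signals in $\Hn$. Define
\begin{equation}\label{p}
\begin{split}
p(y)={}&k^2(y-\alpha k_0)(y-\beta k_0)\\
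&+y(y-\alpha l)(y-\beta l),
\end{split}
\end{equation}
and let $\mathcal R$ be the set of positive gains such that
\begin{equation}\label{region}
l>k_0\quad\text{and}\quad p(y)\ge0\ \text{ for all }y\ge0 .
\end{equation}

\begin{theorem}\label{thm1}
Consider (\ref{agents}) and (\ref{rule}) with $\Delta=0$.

(i) Gains in $\mathcal R$ are $n$-admissible for every $n$, and the
convergence is exponential.

(ii) If $n\ge n_*$, no other gains are $n$-admissible.

(iii) If $n<n_*$, all gains in some open neighborhood of $\mathcal R$
are $n$-admissible.
\end{theorem}

The set $\mathcal R$ is not open, as the proof of Theorem~\ref{thm2}
will show. So (\ref{region}) is necessary and sufficient exactly when
$n\ge n_*$.

\noindent Proof:\ \emph{Step 1: the closed loop.} Put $\xi_i=x_i-x_0$,
$\eta_i=v_i-v_0$, $\zeta_i=k(\hat v_i-v_0)$ and $z=(\xi,\eta,\zeta)$.
Then
\begin{equation}\label{loop}
\dot\xi=\eta,\quad \dot\eta=-lH\xi-k\eta+\zeta,\quad
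\dot\zeta=-kk_0H\xi .
\end{equation}
For $n=1$ and $H=\mu$, the characteristic polynomial is
$$
\chi_\mu(s)=s^2(s+k)+\mu N(s),\qquad N(s)=ls+kk_0 .
$$
For $\mu>0$ it is Hurwitz if and only if $l>k_0$. Every eigenvector has
$\xi\ne0$, so gains with $l\le k_0$ already fail for $H=\alpha I$.
Assume $l>k_0$ from now on. Then $N$ is coprime to every $\chi_\mu$.

Introduce coordinates $(w,\dot w,\ddot w)\in\mathbb R^{3n}$ by
$$
\xi=kk_0w+l\dot w,\quad \eta=kk_0\dot w+l\ddot w,\quad
\zeta=kk_0(k\dot w+\ddot w).
$$
For each agent this change has determinant $k^3k_0^2(k_0-l)\ne0$. With
$D=d/dt$, system (\ref{loop}) becomes
\begin{equation}\label{flat}
D^2(D+k)w=-H\xi,\qquad \xi=N(D)w .
\end{equation}
The roots of all $\chi_\mu$ with complex $\mu$, $|\mu-h|\le r$, form
the compact set $Z=\{s:|\chi_h(s)|\le r|N(s)|\}$. Put
\begin{equation}\label{rho}
\rho_*=\max\{\re s:\ s\in Z\}.
\end{equation}
For real $\rho$, we claim that $\rho_*\le\rho$ if and only if
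\begin{equation}\label{circle}
\begin{gathered}
\text{all roots of $\chi_h$ lie in }\re s<\rho,\ \text{ and}\\
|\chi_h|^2-r^2|N|^2\ge0\ \text{ on }\re s=\rho .
\end{gathered}
\end{equation}
Indeed, points with $|\chi_h|<r|N|$, among them the roots of $\chi_h$,
are interior to $Z$. This gives necessity. Conversely, (\ref{circle})
and the maximum principle give $|rN/\chi_h|<1$ in $\re s>\rho$.

We have $|\chi_h|^2-r^2|N|^2=\re(\chi_\alpha\overline{\chi_\beta})$,
which equals $p(\omega^2)$ at $s=\ii\omega$. Hence the gains lie in
$\mathcal R$ exactly when $\rho_*\le0$.

\emph{Step 2: a CLF.} This step is the classical proof of the circle
criterion by spectral factorization (Brockett, 1970). Let
$\rho\ge\rho_*$. By (\ref{circle}), there is a real monic cubic $M$
with $|M|^2=|\chi_h|^2-r^2|N|^2$ on $\re s=\rho$. The polynomial
$$
\chi_h(s)\chi_h(s')-r^2N(s)N(s')-M(s)M(s')
$$
vanishes when $s+s'=2\rho$. It therefore equals
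$(s+s'-2\rho)\sum_{a,b=0}^2P_{ab}s^as'^b$ for a real symmetric matrix
$P$. Put $V=\sum_{a,b}P_{ab}(D^aw)^TD^bw$. Since
$\chi_h(D)w=(hI-H)\xi$, along (\ref{flat}) we get
\begin{equation}\label{dotV}
\begin{split}
\dot V-2\rho V={}&\|(hI-H)\xi\|^2-r^2\|\xi\|^2\\
&-\|M(D)w\|^2 .
\end{split}
\end{equation}
For $H=hI$, multiply by $e^{-2\rho t}$ and integrate. This gives
$V(0)\ge r^2\int_0^\infty e^{-2\rho t}\|\xi\|^2dt$, which is positive
unless $z=0$. So $P$ is positive definite, and it does not depend on
$n$. For every measurable $H(t)$,
\begin{equation}\label{decay}
\|H-hI\|\le r\quad\Longrightarrow\quad\dot V\le2\rho V .
\end{equation}

\emph{Step 3: proof of (i).} Take $\rho=0$. For $n=1$ and constant
$H\in[\alpha,\beta]$, the function $V(t)$ is analytic, nonincreasing
and tends to zero. It therefore decreases strictly along nonzero
solutions. By compactness there is $\vartheta<1$ with
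$V(t+\tau)\le\vartheta V(t)$ for all these $H$.

Orthogonal diagonalization preserves $V$, so the same bound holds for
every constant $H\in\Hn$. Each interval of length $2\tau$ contains one
of length $\tau$ with no switching in its interior. Thus
$V(t+2\tau)\le\vartheta V(t)$.

\emph{Step 4: proof of (ii).} Choose $s=\rho_*+\ii\omega\in Z$. It is a
root of $\chi_\mu$ for some $\mu=h-\sigma re^{\ii\psi}$ with
$0\le\sigma\le1$. With $q$ and $H_\theta$ from Lemma~\ref{lem1}, set
$$
H(t)=(1-\sigma)hI+\sigma H_{\theta(t)},\qquad
\theta(t)=-\omega t-\psi/2 .
$$
Let $w=\re(e^{st}q/N(s))$, so that $\xi=\re(e^{st}q)$. Since
$$
\re(e^{st}e^{2\ii\theta(t)}\bar q)=\re(e^{\ii\psi}e^{st}q),
$$
equation (\ref{rot}) gives $H(t)\xi=\re(\mu e^{st}q)$. As
$\chi_\mu(s)=0$, this $w$ is a nonzero solution of (\ref{flat}).

The function $H(t)\in\Hn$ is continuous and has period
$T=2\pi/|\omega|$ (take $T=1$ if $\omega=0$). Its monodromy matrix has
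the eigenvalue $e^{\rho_*T}$. Freeze $H(t)$ on the pieces of a fine
partition of the period. This produces periodic switching signals whose
monodromy matrices have eigenvalues arbitrarily close to $e^{\rho_*T}$.

Outside $\mathcal R$ we have $\rho_*>0$, so one of these signals has an
exponentially growing solution. Its $\xi$ is unbounded, because
otherwise (\ref{loop}) would allow at most linear growth.

\emph{Step 5: proof of (iii).} Fix gains in $\mathcal R$, take
$\rho=0$, and let $n<n_*$. We claim that there is an integer $J\ge2$
such that
\begin{equation}\label{J}
V(t+2J)\le(1-1/J)V(t)
\end{equation}
for all measurable $H(t)\in\Hn$ and all solutions. By Gronwall's
inequality, the transition matrix over time $2J$ is continuous in the
gains, uniformly in $H(\cdot)$. So (\ref{J}) implies (iii).

Suppose the claim fails. Then for each $J$ there is a solution with
$1-1/J\le V\le1$ on $[-J,J]$. Along a subsequence, the solutions
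converge locally uniformly and the signals converge weakly-$*$. Since
$\Hn$ is compact and convex, the limit is a solution on $\mathbb R$
with $H(t)\in\Hn$ almost everywhere and $V\equiv1$.

Put $S=(hI-H)/r$. By (\ref{dotV}), almost everywhere
$$
M(D)w=0,\qquad \|S\xi\|=\|\xi\| .
$$
As $S$ is a symmetric contraction, the second equation gives
$S^2\xi=\xi$. Since $w$ is bounded on $\mathbb R$, the first shows that
$w$ is a sum of sinusoids whose frequencies satisfy $p(\omega^2)=0$.
Now $p(0)>0$, and every positive zero of the cubic $p$ is multiple. So
there is only one such frequency $\omega>0$. Hence
$$
\xi=\re(e^{\ii\omega t}q),\qquad H\xi=\re(\mu e^{\ii\omega t}q),
$$
where $q\ne0$ and $\mu$ is defined by $\chi_\mu(\ii\omega)=0$.

From $p(\omega^2)=0$ we get $\mu=h-re^{\ii\psi}$ for some real $\psi$.
Moreover $\sin\psi\ne0$, because $\chi_\alpha$ and $\chi_\beta$ are
Hurwitz. Put $\theta=-\omega t-\psi/2$ and $e^{-\ii\theta}q=f+\ii g$.
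Then
$$
\xi+S\xi=2\cos(\psi/2)f,\qquad \xi-S\xi=2\sin(\psi/2)g .
$$
Both coefficients are nonzero, so $S^2\xi=\xi$ gives (\ref{fg}). Thus
(\ref{rot}) has a solution $H_\theta\in\Hn$ for almost every $\theta$,
and by compactness for every $\theta$. This contradicts
Lemma~\ref{lem1}.\eop

Next we ask how small the damping gain can be. Let $k_{\min}(n)$ be the
infimum of those $k$ for which the two-gain rule is $n$-admissible with
some $l$. Condition (\ref{old}) gives $k_{\min}(n)\le2\kappa+4$.

\begin{theorem}\label{thm2}
The two-gain rule is $n$-admissible for every $n$ if
\begin{equation}\label{new}
l\ge1/\alpha,\qquad k\ge\sqrt{\beta l}.
\end{equation}
Moreover, $k_{\min}(n)=\sqrt\kappa$ if $n\ge n_*$, and
$k_{\min}(n)<\sqrt\kappa$ if $n<n_*$. For $n\ge4$,
\begin{equation}\label{lower}
k_{\min}(n)\ge\Big(1-\tan\frac{\pi}{4\lfloor n/2\rfloor}\Big)^2\sqrt\kappa .
\end{equation}
There is an absolute constant $c_0>0$ with
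$k_{\min}(n)\ge c_0\sqrt\kappa$ for all $n\ge1$.
\end{theorem}

\noindent Proof:\ Under (\ref{new}) we have $k>1$ and
$[\alpha,\beta]\subset[1/l,k^2/l]$. For the larger interval, the
polynomial (\ref{p}) is $(y-1)^2(y+1)$. So Theorem~\ref{thm1}(i)
applies. For $(k,l)=(\sqrt\kappa,1/\alpha)$ the two intervals coincide,
and these gains lie in $\mathcal R$.

Conversely, gains in $\mathcal R$ satisfy $\beta k_0\le\alpha l$.
Otherwise both terms of (\ref{p}) are negative for
$\alpha l<y<\beta k_0$. For the two-gain rule this inequality says
$k\ge\sqrt\kappa$. In particular, $\mathcal R$ is not open. Parts (ii)
and (iii) of Theorem~\ref{thm1} now give the second assertion.

For the two-gain rule in $\mathcal R$ we also have
\begin{equation}\label{two}
k\ge\sqrt l\,(\sqrt\beta-\sqrt\alpha),\qquad
\sqrt l\ge\frac1{\sqrt\alpha}-\frac1{\sqrt\beta}.
\end{equation}
To see this, put $d=(\sqrt\beta-\sqrt\alpha)^2$ and use
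$\beta k_0\le\alpha l$. At $y=l\sqrt{\alpha\beta}$ we find
$p(y)\le y^2(k^2-ld)$. At $y=k_0\sqrt{\alpha\beta}$ we find
$p(y)\le yl(\alpha\beta l-d)$.

Only $4\le n<n_*$ needs proof in (\ref{lower}). Let $\epsilon$ be the
tangent appearing there. By (\ref{nstar}), the intervals
$[\epsilon^2\beta,\beta]$ and $[\alpha,\alpha/\epsilon^2]$ lie in
$[\alpha,\beta]$, and each has threshold $2\lfloor n/2\rfloor\le n$. By
Theorem~\ref{thm1}(ii), $n$-admissible gains satisfy (\ref{two}) for
both intervals. Hence $k\ge(1-\epsilon)\sqrt{\beta l}$ and
$\sqrt{\alpha l}\ge1-\epsilon$, which gives (\ref{lower}).

Finally, admissible gains have $k>1$, so for the last assertion we may
assume $\kappa\ge4$. Let $\lambda$ take the values $1$ and $1/4$.
Consider $H=\beta\lambda I$ with time variable $t\sqrt{\beta l}$, and
$H=4\alpha\lambda I$ with time variable $2t\sqrt{\alpha l}/k$. Equation
(\ref{flat}) becomes, respectively,
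\begin{align*}
w'''+\varepsilon_1w''+\lambda(w'+\varepsilon_1k^{-2}w)&=0,\\
\varepsilon_2k^{-2}w'''+w''+\lambda(\varepsilon_2w'+w)&=0,
\end{align*}
where $\varepsilon_1=k/\sqrt{\beta l}$ and
$\varepsilon_2=2\sqrt{\alpha l}$. Let $\lambda$ alternate between $1$
for time $\pi/2$ and $1/4$ for time $\pi$. Then $f''+\lambda f=0$ has
monodromy matrix $\mathrm{diag}(-2,-1/2)$.

As $\varepsilon_1\to0$, the first equation tends to this one, with
$f=w'$. As $\varepsilon_2\to0$, the second has characteristic roots
$\pm\ii\sqrt\lambda+o(1)$ and $s_3\to-\infty$. For bounded initial
data, the coefficient of its third mode is $O(s_3^{-2})$. So at the end
of each piece, $(w,w',w'')$ tends to $(f,f',f'')$, where $f$ has the
same initial value and slope as $w$.

In both cases a Floquet multiplier tends to $-2$, uniformly in $k>1$.
Admissibility therefore requires
$\varepsilon_1,\varepsilon_2\ge\varepsilon_0$ for an absolute constant
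$\varepsilon_0>0$. Multiplying gives
$2k/\sqrt\kappa\ge\varepsilon_0^2$.\eop

The same method gives the speed of tracking. Let $\rho_n$ be the
supremum of $\limsup_{t\to\infty}t^{-1}\ln\|z(t)\|$ over all switching
signals in $\Hn$ and all solutions of (\ref{loop}). Thus $-\rho_n$ is
the worst-case convergence rate.

\begin{theorem}\label{thm3}
If $l>k_0$, then $\rho_n\le\rho_*$, with equality for $n\ge n_*$. For
the two-gain rule with $\kappa\ge2$, the following hold.

(i) The gains $l=2/\alpha$, $k=\sqrt{2\kappa+4}$ give
$-\rho_n\ge1/\sqrt{2\kappa+4}$ for every $n$.

(ii) If $n\ge n_*$, all gains give
$$
-\rho_n\le\frac1{\sqrt{2(1-1/\kappa)}\,(\sqrt\kappa-1)} .
$$

(iii) Gains satisfying (\ref{old}) give $-\rho_n\le1/(2\kappa)$ for
every $n$.
\end{theorem}

\noindent Proof:\ The first assertion follows from (\ref{decay}) and
Step~4. For the rest, take $\gamma>0$ and substitute $s=\gamma(u-1)$.
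Put $K=k/\gamma$, $c=1/(k\gamma)$ and $\lambda_\mu=\mu l/\gamma^2$.
Then
$$
\gamma^{-3}\chi_\mu=u^3+Gu^2+A_\mu u+E_\mu,
$$
where $G=K-3$, $A_\mu=\lambda_\mu-2K+3$ and
$E_\mu=K-1+\lambda_\mu(c-1)$. By (\ref{circle}), $\rho_*\le-\gamma$
holds exactly when this cubic is Hurwitz for $\mu=h$ and, for all
$y\ge0$,
\begin{equation}\label{shift}
(Gy-E_\alpha)(Gy-E_\beta)+y(y-A_\alpha)(y-A_\beta)\ge0 .
\end{equation}

For (i), take $\gamma=1/k$. Then $K=2\kappa+4\ge8$, $c=1$,
$A_\alpha=3$ and $A_\beta=G^2-6$. Also $E_\mu=Gy_0$, where
$y_0=(K-1)/(K-3)<3/2$. The cubic is Hurwitz because $A_h>y_0$.
Inequality (\ref{shift}) is clear outside $[3,A_\beta]$. Inside that
interval it follows from $y(y-3)\le(y-y_0)^2$ and $A_\beta-y\le G^2$.

Now suppose $\rho_n<-\gamma$. The constant signals $H=\mu I$ show that
$G>0$ and $0<E_\mu<GA_\mu$ for $\mu\in[\alpha,\beta]$. So
$\lambda_\alpha>2K-3>K-1$, and $E_\beta>0$ gives $c>1-1/\kappa$. If
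$k\ge2\kappa+4$, it follows that $\gamma=1/(ck)<1/(2\kappa)$. This
proves (iii).

If also $n\ge n_*$, then (\ref{shift}) holds. At
$y=\sqrt{A_\alpha A_\beta}$ we have $0<Gy-E_\alpha<Gy$, so its first
term is at most $G^2y^2$. Its second term is
$-y^2(\sqrt{A_\beta}-\sqrt{A_\alpha})^2$. Therefore
$$
\sqrt{\lambda_\beta}-\sqrt{\lambda_\alpha}
\le\sqrt{A_\beta}-\sqrt{A_\alpha}\le G .
$$
Dividing by $\sqrt{\lambda_\alpha}>\sqrt{2G}$ gives
$K>G\ge2(\sqrt\kappa-1)^2$. Since $\gamma^2=1/(cK)$, this proves
(ii).\eop

\begin{remark}
Criterion (\ref{circle}), the CLF and the solution in Step~4 use only
that the local loop $N(s)/(s^2(s+k))$ is strictly proper and minimally
realized. Thus $\rho_n=\rho_*$ for $n\ge n_*$ holds for any identical
linear agents with such a scalar loop, with the same $n_*$.
\end{remark}

We now allow $\Delta>0$. We also allow directed graphs that may be
disconnected at every instant and need no dwell time. The proof is a
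standard averaging argument, made uniform in $n$ by the CLF.

\begin{theorem}\label{thm4}
Suppose $l>k_0$ and $\rho_*=-\gamma<0$, and let $\bar h>0$. There are
constants $T_0,C>0$, independent of $n$, with the following property.
Let $H(t)$ be measurable with $\|H(t)\|\le\bar h$. Suppose that, for
some $0<T\le T_0$, its mean $\bar H_j$ over each interval
$[jT,(j+1)T)$ satisfies $\|\bar H_j-hI\|\le r$. Then
$$
\|z(t)\|\le Ce^{-\gamma t/2}\|z(0)\|+C\sqrt n\,\Delta .
$$
In particular, such a bound holds for all measurable $H(t)\in\Hn$.
\end{theorem}

\noindent Proof:\ The closed loop is $\dot z=F(H)z+\delta$, where
$\|\delta\|\le\sqrt{2n}\,\Delta$. The matrix $F(H)$ is affine in $H$
and bounded independently of $n$. Both the transition matrix over the
$j$th interval and $e^{TF(\bar H_j)}$ equal $I+TF(\bar H_j)+O(T^2)$.

Use the norm $\sqrt V$ with $\rho=-\gamma$. By (\ref{decay}), the
transition matrix has norm at most $e^{-\gamma T}+O(T^2)$, which is at
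most $e^{-\gamma T/2}$ for small $T$. The variation-of-constants
formula gives the result.\eop

Two examples illustrate the results. The first is the four-follower
network of Hong et al. (2018). Its two graph matrices have
characteristic polynomials
$$
\lambda^4-7\lambda^3+14\lambda^2-8\lambda+1,\qquad
(\lambda^2-3\lambda+1)^2 .
$$
All roots lie in $[1/6,4]$; the first polynomial alternates in sign at
$1/6$, $1/2$, $1$, $3$, $4$. For this interval, (\ref{old}) requires
$l\ge12$ and $k\ge52$, and the worst-case rate over $\mathcal H_4$ is
then at most $1/48$. By Theorem~\ref{thm2}, $l=6$ and $k=5$ suffice. By
Theorem~\ref{thm3}, $l=12$ and $k=\sqrt{52}$ give a rate above $0.138$.

In the second example $[\alpha,\beta]=[1,5]$, so $n_*=4$. The two-gain
rule with $k=2$ tracks the leader on every fixed connected graph,
whatever the value of $l$. However, $2<\sqrt5$. So for every $l$, some
periodic switching among connected graphs in $\mathcal H_4$ makes the
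position error unbounded.

\section{Conclusions}

For $n\ge n_*$ followers, the gains with which the distributed observer
tracks the leader under all switching signals are exactly those
satisfying one cubic inequality together with $l>k_0$. The threshold
$n_*$ is sharp for every $\kappa>1$. In this range the least damping
gain of the two-gain rule is $\sqrt\kappa$, and its best worst-case
rate is asymptotic to $1/\sqrt{2\kappa}$. Below the threshold the least
gain is $(1-O(1/n))\sqrt\kappa$, uniformly in $\kappa$, but the exact
region remains open. The region may also be larger when a particular
family of graphs or a particular dwell time is prescribed.

\section*{References}
\begin{description}
\item Brockett, R. W. (1970). {\it Finite Dimensional Linear Systems},
New York: Wiley.

\item Chen, Y., Liu, T., \& Huang, J. (2026). Leader-following
consensus over jointly connected switching networks is achievable for
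exponentially unstable linear systems, arXiv:2602.07975.

\item Dmitriev, N., \& Dynkin, E. (1946). On characteristic roots of
stochastic matrices, {\it Izv. Akad. Nauk SSSR Ser. Mat.}, 10, 167-184.

\item Goujaud, B., Taylor, A., \& Dieuleveut, A. (2023). Provable
non-accelerations of the heavy-ball method, arXiv:2307.11291.

\item Guo, W., L\"u, J., Chen, S., \& Yu, X. (2011). Second-order
tracking control for leader-follower multi-agent flocking in directed
graphs with switching topology, {\it Systems \& Control Letters},
60(12), 1051-1058.

\item Hinrichsen, D., \& Pritchard, A. J. (1992). Destabilization by
output feedback, {\it Differential and Integral Equations}, 5(2),
357-386.

\item Hong, Y., Chen, G., \& Bushnell, L. (2008). Distributed observers
design for leader-following control of multi-agent networks,
{\it Automatica}, 44(3), 846-850.

\item Hong, Y., Chen, G., \& Bushnell, L. (2018). Distributed observers
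design for leader-following control of multi-agent networks (extended
version), arXiv:1801.00258.

\item Jeter, R., Boateng, A., Porfiri, M., \& Belykh, I. (2026).
Rate-selective synchronization in switching networks: when timing meets
structure, arXiv:2611.03355.

\item Koo, S., Lee, J. G., \& Shim, H. (2026). On stability of a
distributed observer over switching networks: the case of commutative
coupling, arXiv:2609.26065.

\item Shamma, J. S. (1991). The necessity of the small-gain theorem for
time-varying and nonlinear systems, {\it IEEE Trans. Automatic
Control}, 36(10), 1138-1147.

\item Sundararajan, A., Van Scoy, B., \& Lessard, L. (2020). Analysis
and design of first-order distributed optimization algorithms over
time-varying graphs, {\it IEEE Trans. Control of Network Systems},
7(4), 1597-1608.

\item Van Scoy, B., \& Lessard, L. (2019). Integral quadratic
constraints: exact convergence rates and worst-case trajectories,
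arXiv:1903.07668.

\item Zames, G. (1966). On the input-output stability of time-varying
nonlinear feedback systems, Part II, {\it IEEE Trans. Automatic
Control}, 11(3), 465-476.

\item Zhang, Y., Gao, L., \& Tong, C. (2013). On distributed
reduced-order observer-based protocol for linear multiagent consensus
under switching topology, {\it Abstract and Applied Analysis}, 2013,
Article 793276.
\end{description}
\end{document}
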